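\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage[a4paper, top=3cm, bottom=3cm, left=3cm, right=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{amsrefs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{thm*}{Main Theorem}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\title[Asphericity of $7$-located complexes]{A short proof of the asphericity of $7$-located locally $5$-large complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\noindent
We give a short self-contained proof, without disc diagrams, of the theorem of Goldman and Przytycki that $7$-located locally $5$-large simplicial complexes are aspherical.
\end{abstract}

\maketitle

\section{Introduction}

Let $k\geq 5$. Recall that a simplicial complex is called \emph{flag} when all the finite cliques of its $1$-skeleton span simplices, \emph{$k$-large} when moreover it has no induced $n$-cycle with $4\leq n<k$, and \emph{locally $k$-large} when the links of all its vertices are $k$-large. Locally $6$-large complexes, due to Januszkiewicz--\'Swi\k{a}tkowski \cite{JS} and Haglund \cite{H}, are a combinatorial counterpart of nonpositively curved spaces. In particular, they are aspherical.

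Local $5$-largeness is too weak for this, as the icosahedral $2$-sphere shows. Osajda \cite{O2} supplemented it with a second local condition, $m$-location (Definition~\ref{def:located}), and proved that simply connected $8$-located locally $5$-large complexes are Gromov hyperbolic. For $m=7$, Hoda and Laz\u ar \cite{HL} obtained a quadratic isoperimetric inequality, and Goldman and Przytycki \cite{GP} proved the following.

\begin{thm*}
Let $X$ be a simplicial complex that is $7$-located and locally $5$-large. Then $X$ is aspherical.
\end{thm*}

The proof in \cite{GP} studies minimal disc diagrams between two geodesics. It uses the results of \cite{HL} on such diagrams, a long case analysis, and a Gauss--Bonnet count with redistributed curvature. Two lemmas from \cite{HP} then give the contractibility of the downward links, which describe how a sphere is attached to the previous one.

In this note we give a proof that needs none of these ingredients. We build the universal cover one sphere at a time, and observe that the downward link of a vertex never contains an induced path of length $3$ (Proposition~\ref{prop:path}). This fact lets the construction continue, and it also shows that downward links are exhausted by cones. Apart from elementary topology, we quote only Whitehead's theorem.

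Several of the ideas come from earlier work. The construction of the cover is Osajda's \cite{O1}, \cite[Thm~3.4]{O2}, though his verification in \cite{O2} uses $8$-location. Proposition~\ref{prop:path}(i) goes back to \cite[Lem~3.2]{O2}. For simply connected $7$-located complexes it was deduced from \cite{GP} by Oyakawa \cite[Lem~3.9]{Oy}, and we use his argument. Again starting from \cite{GP}, he proves that the maximal simplices of a downward link have a common vertex, which is closely related to Proposition~\ref{prop:path}(ii). Lemma~\ref{lem:helly} is adapted from the proof of \cite[Prop~4.7]{GP}, and we conclude from the contractibility of downward links in the same way as \cite{GP}. Our contribution is to establish these properties inside a partially built cover, so that they replace the disc diagrams instead of being derived from them.

\section{Location}

All our complexes are flag. They are allowed to be infinite-dimensional and not locally finite. For vertices $u,w$, we write $u\sim w$ if they are \emph{neighbours}, i.e.\ joined by an edge, and $u\simeq w$ if $u\sim w$ or $u=w$. The \emph{link} (resp.\ \emph{star}) of $w$ is spanned by all $u\sim w$ (resp.\ $u\simeq w$). The \emph{length} of a path is the number of its edges. We often use $5$-largeness in the following form.

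\begin{remark}
\label{rem:square}
If $a\not\simeq c$ are vertices of a $5$-large complex, then any two common neighbours $b,b'$ of $a$ and $c$ satisfy $b\simeq b'$.
\end{remark}

\begin{defn}
A \emph{$k$-wheel} $(b,u_1\cdots u_k)$ consists of an induced $k$-cycle $u_1\cdots u_k$ and a common neighbour $b$ of its vertices, called the \emph{centre}. A \emph{$(k,\ell)$-dwheel} is a pair of wheels of the form
\[
(b,\,u_1\cdots u_{k-2}\,w\,c),\qquad (c,\,u'_1\cdots u'_{\ell-2}\,w\,b),\qquad\text{where } u_1\simeq u_1'.
\]
Their union does not have to be induced. If $u_1=u_1'$, then the dwheel is \emph{planar} and its \emph{boundary length} is $k+\ell-4$. Otherwise its boundary length is $k+\ell-3$.
\end{defn}

\begin{defn}
\label{def:located}
A flag complex is \emph{$m$-located} if the vertices of each dwheel of boundary length $\leq m$ have a common neighbour.
\end{defn}

Thus $7$-location applies to all $(5,5)$-dwheels and to planar $(6,5)$-dwheels.

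\subsection{Regular vertices}

For the rest of the article, $X$ is a connected $7$-located locally $5$-large complex. Given a flag complex $Y$ and a simplicial map $f\colon Y\to X$, we abbreviate $f(w)$ to $\bar w$.

\begin{defn}
A vertex $w$ of $Y$ is \emph{faithful} if for all $u,u'$ in its star, $\bar u=\bar u'$ implies $u=u'$, and $\bar u\sim\bar u'$ implies $u\sim u'$. It is \emph{regular} if, in addition, each neighbour of $\bar w$ is the image of a neighbour of $w$.
\end{defn}

In other words, $w$ is regular when $f$ maps its star isomorphically onto the star of~$\bar w$. So the link of a regular vertex is $5$-large, and if all the vertices are regular, then $f$ is a covering map.

\begin{lemma}
\label{lem:lift}
If a dwheel in $Y$ has boundary length $\leq 7$ and regular centres $b,c$, then its vertices have a common neighbour in $Y$.
\end{lemma}

\begin{proof}
Each of the two wheels lies in the star of its centre, so their images form a dwheel in $X$ of the same boundary length. The vertices of the latter have a common neighbour, which has the form $\bar y$ with $y\sim b$. Since $b$ is regular, $y$ is a neighbour of all the vertices of the first wheel, including $c$. Since $c$ is regular, the same follows for the second wheel.
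\end{proof}

\section{Downward links}
\label{sec:down}

Let $Y$ be a connected flag complex with a base vertex $x$. The \emph{height} $|v|$ of a vertex $v$ is its distance from $x$ in the $1$-skeleton. Let $S_n$ (resp.\ $B_n$) be the subcomplex spanned by the vertices of height $n$ (resp.\ $\leq n$). For a simplex $\sigma$ of $S_n$ with $n>0$, the \emph{downward link} $K(\sigma)$ is spanned by the vertices of $S_{n-1}$ that are neighbours of all the vertices of $\sigma$.

\begin{defn}
$Y$ is \emph{layered} if, for each $n>0$, the downward links of the vertices of $S_n$ are connected, and the downward links of the edges of $S_n$ are nonempty.
\end{defn}

Throughout this section, $Y$ is layered and $f\colon Y\to X$ is a simplicial map.

\begin{prop}
\label{prop:path}
Let $v\neq x$ be a vertex of $Y$ such that all the vertices of height $<|v|$ are regular.
\begin{enumerate}[(i)]
\item If $abc$ is an induced path in $K(v)$, then $(b,vapqc)$ is a $5$-wheel for all vertices $p\in K(ab)$ and $q\in K(bc)$.
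\item $K(v)$ has no induced path of length $3$.
\end{enumerate}
\end{prop}

Since $Y$ is layered, $K(v)$ is connected, and $p,q$ in (i) always exist. Hence (i) and (ii) together imply:
\begin{equation}
\tag{$*$}\label{eq:wheel}
\parbox{0.85\textwidth}{Any two vertices $a\not\simeq c$ of $K(v)$ lie in a $5$-wheel $(b,vapqc)$ with $b\in K(v)$ and $p,q\in K(b)$.}
\end{equation}

\begin{proof}
We use induction on $|v|$. For $|v|=1$ we have $K(v)=\{x\}$, so assume $|v|\geq 2$.

(i) The vertices of $K(b)$ have height $|v|-2$, so none of them is equal to or a neighbour of $v$. By Remark~\ref{rem:square} in the link of $b$, none of them is a common neighbour of $a$ and $c$. Thus $p\not\sim c$, $q\not\sim a$, and $p\neq q$. It remains to prove $p\sim q$.

Suppose otherwise. By \eqref{eq:wheel} applied to $b$, there is a $5$-wheel $W=(r,pstqb)$ with $r\in K(b)$ and $|s|=|t|=|v|-3$. As $r$ is not a common neighbour of $a$ and $c$, by symmetry we can assume $r\not\sim c$. If $r\not\sim a$, then $(b,pavcqr)$ is a $6$-wheel, and it forms a planar $(6,5)$-dwheel with $W$. If $r\sim a$, then $(b,avcqr)$ is a $5$-wheel, and it forms a $(5,5)$-dwheel with $W$, since $a\sim p$. In both cases Lemma~\ref{lem:lift} gives a common neighbour of $v$ and $s$, which contradicts $|s|=|v|-3$.

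(ii) Suppose that $abcd$ is an induced path in $K(v)$. Choose $p\in K(ab)$, $q\in K(bc)$, and $r\in K(cd)$. By (i), we have $5$-wheels $(b,qpavc)$ and $(c,qrdvb)$, which form a planar $(5,5)$-dwheel. Let $y$ be the common neighbour from Lemma~\ref{lem:lift}. Since $y\sim v$ and $y\sim p$, we have $y\in K(v)$. Now $ayd$ is an induced path in $K(v)$ with $p\in K(ay)$ and $r\in K(yd)$, so (i) gives $p\sim r$. But $p\not\sim c$ and $b\not\sim r$, and so $pbcr$ is an induced $4$-cycle in the link of the regular vertex $y$, a contradiction.
\end{proof}

The next lemma will serve both in the construction of the cover and in the proof of its contractibility. Note that $f$ maps $K(v)$ into the link of $\bar v$, since the vertices of $K(v)$ are regular.

\begin{lemma}
\label{lem:helly}
Let $v$ be as in Proposition~\ref{prop:path}, and let $\tau$ be a simplex of the link $L$ of~$\bar v$. Suppose that for each vertex $u$ of $\tau$ there is $t\in K(v)$ with $\bar t\simeq u$. Then there is $t\in K(v)$ with $\bar t\simeq u$ for all the vertices $u$ of $\tau$.
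\end{lemma}

\begin{proof}
We can assume that $\tau$ is disjoint from $f(K(v))$, since any $t\in K(v)$ with $\bar t\in\tau$ is as required. Choose $a\in K(v)$ such that $\bar a$ has as many neighbours in $\tau$ as possible, and suppose that $\bar a\not\sim u'$ for some $u'\in \tau$. Choose $c\in K(v)$ with $\bar c\sim u'$. By the choice of $a$, there is $u\in\tau$ with $\bar a\sim u$ and $\bar c\not\sim u$. Since $L$ is $5$-large, the path $\bar auu'\bar c$ is induced. In particular $a\not\simeq c$, so we have a $5$-wheel $(b,vapqc)$ as in~\eqref{eq:wheel}.

We claim that there is $y\in K(v)$ with $\bar y\sim\bar a$ and $\bar y\sim u'$. If $\bar b\sim u'$, then we take $y=b$. Otherwise also $\bar b\not\sim u$, since the cycle $\bar buu'\bar c$ cannot be induced in $L$. Then
\[
(\bar v,\,\bar a\,u\,u'\,\bar c\,\bar b)\quad\text{and}\quad(\bar b,\,\bar a\,\bar p\,\bar q\,\bar c\,\bar v)
\]
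form a planar $(5,5)$-dwheel in $X$. Since $b$ is regular, a common neighbour of its vertices has the form $\bar y$ with $y\sim b$, and we have $y\sim v$ and $y\sim p$. Thus $y\in K(v)$, which proves the claim.

Each neighbour of $\bar a$ in $\tau$ is a common neighbour of $\bar a$ and $u'$. By Remark~\ref{rem:square} in~$L$, it is then a neighbour of $\bar y$. As $\bar y\sim u'$ as well, this contradicts the choice of~$a$.
\end{proof}

\section{Universal cover}

\begin{prop}
\label{prop:cover}
There is a layered complex $Y$ and a simplicial map $f\colon Y\to X$ for which all the vertices of $Y$ are regular.
\end{prop}

\begin{proof}
We construct layered complexes $Y_0\subseteq Y_1\subseteq\cdots$ with compatible simplicial maps to $X$, where $Y_n$ is the ball $B_n$ of $Y_{n+1}$, so that
\begin{enumerate}
\item all the vertices of $Y_n$ of height $<n$ are regular, and
\item all the vertices of $Y_n$ are faithful.
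\end{enumerate}
Their union is then the required $Y$. Let $Y_0=\{x\}$, mapped to any vertex of $X$. Suppose that $Y_n$ has been constructed, and call its vertices \emph{old}.

\smallskip
\noindent\textbf{Step 1.} \emph{Construction of $Y_{n+1}$.}

For a vertex $z$ of $X$, let $P_z$ be spanned by the old vertices $w$ such that $\bar w\sim z$, but no neighbour of $w$ in $Y_n$ is mapped to $z$. By (1), we have $P_z\subseteq S_n$. Observe that
\begin{equation}
\tag{$**$}\label{eq:closed}
\text{if $w\in P_z$ and $w'\sim w$ is old with $\bar w'\sim z$, then $w'\in P_z$.}
\end{equation}
Indeed, otherwise $w'$ has a neighbour $u$ in $Y_n$ with $\bar u=z$. Since $w'$ is faithful, we get $u\sim w$, contradicting $w\in P_z$.

For each $z$ and each connected component $C$ of $P_z$, we add a \emph{new} vertex $v$ with $\bar v=z$, and join it to all the vertices of $C$. We join two new vertices if their images are neighbours and they have a common old neighbour. Let $Y_{n+1}$ be the flag complex with the resulting $1$-skeleton. Since $X$ is flag, $f$ extends to $Y_{n+1}$. The old vertices keep their heights, and the new vertex $v$ has height $n+1$ and $K(v)=C$. Thus $Y_{n+1}$ is layered by construction.

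\smallskip
\noindent\textbf{Step 2.} \emph{Each old vertex $w$ is regular in $Y_{n+1}$.}

Each neighbour $z$ of $\bar w$ is the image of exactly one neighbour of $w$. This neighbour is new if $w\in P_z$, and otherwise it is old, and unique by (2). Now let $u,u'$ be neighbours of $w$ with $\bar u\sim\bar u'$. We need to show $u\sim u'$. If both are old, this follows from (2). If both are new, it holds by construction. If $u$ is new and $u'$ is old, then by \eqref{eq:closed} the vertex $u'$ lies in the component of $P_{\bar u}$ containing $w$, which is $K(u)$.

\smallskip
\noindent\textbf{Step 3.} \emph{Each new vertex $v$ is faithful.}

By Step 2, the results of Section~\ref{sec:down} apply to $v$. Let $u,u'$ be neighbours of $v$ with $\bar u\simeq\bar u'$. Since the vertices of $K(v)$ are regular, it suffices to find one whose star contains both $u$ and $u'$. By construction, each neighbour of $v$ lies in the star of some vertex of $K(v)$. Hence Lemma~\ref{lem:helly} gives $t\in K(v)$ with $\bar t\simeq\bar u$ and $\bar t\simeq \bar u'$. We show that $t\simeq u$; the argument for $u'$ is the same.

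Choose $s\in K(v)$ with $s\simeq u$. If $t\simeq s$, then $t\simeq u$, since $s$ is regular. Otherwise, by \eqref{eq:wheel}, $s$ and $t$ have a common neighbour $b\in K(v)$. Since $b$ is regular, we have $\bar s\not\simeq\bar t$. Then $\bar b$ and $\bar u$ are common neighbours of $\bar s$ and $\bar t$ in the link of $\bar v$, and so $\bar b\simeq\bar u$ by Remark~\ref{rem:square}. The regularity of $s$ now gives $b\simeq u$, and then the regularity of $b$ gives $t\simeq u$.

\smallskip
By Steps 2 and 3, the complex $Y_{n+1}$ satisfies (1) and (2).
\end{proof}

\section{Contractibility}

Let $f\colon Y\to X$ be as in Proposition~\ref{prop:cover}, so that Section~\ref{sec:down} applies to every vertex $v\neq x$. We will use Whitehead's theorem \cite[Thm~4.5]{Ha} in the following form: a connected CW complex with trivial homotopy groups is contractible, and it deformation retracts to any contractible subcomplex.

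\begin{prop}
\label{prop:contractible}
For each $n>0$ and each simplex $\sigma$ of $S_n$, the downward link $K(\sigma)$ is contractible.
\end{prop}

The proof relies on an observation of Wolk \cite{W}, whose argument we include.

\begin{lemma}
\label{lem:cone}
Let $A$ be a finite nonempty connected $5$-large complex with no induced path of length $3$. Then $A$ is a cone.
\end{lemma}

\begin{proof}
Let $b$ be a vertex of maximal valence. If $A$ is not the star of $b$, then it contains an induced path $bcd$. Each neighbour $a\neq c$ of $b$ is a neighbour of $c$, since otherwise $abcd$ is an induced path or an induced $4$-cycle. So the star of $c$ contains both the star of $b$ and the vertex $d$, contradicting the choice of $b$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:contractible}]
Fix a vertex $v$ of $\sigma$. We first check that $K(\sigma)$ is nonempty and connected. For $\sigma=v$ this holds since $Y$ is layered, so let $\tau\neq\emptyset$ be the face of $\sigma$ opposite to $v$. Each vertex $u$ of $\tau$ has a neighbour in $K(v)$, since $K(uv)\neq\emptyset$. By Lemma~\ref{lem:helly} applied to $f(\tau)$, and the regularity of $v$, some vertex of $K(v)$ is a neighbour of all the vertices of $\tau$. Thus $K(\sigma)\neq\emptyset$. By \eqref{eq:wheel}, any two vertices $a\not\simeq c$ of $K(\sigma)$ have a common neighbour $b\in K(v)$. By Remark~\ref{rem:square} in the link of $v$, the vertex $b$ is a neighbour of all the vertices of $\tau$, and so $b\in K(\sigma)$. Thus $K(\sigma)$ is connected.

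Consequently, each compact subset of $K(\sigma)$ lies in a finite connected induced subcomplex $A$ of $K(\sigma)$. Being an induced subcomplex of $K(v)$, the complex $A$ is $5$-large and, by Proposition~\ref{prop:path}(ii), has no induced path of length $3$. So $A$ is a cone by Lemma~\ref{lem:cone}, and all the homotopy groups of $K(\sigma)$ are trivial.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Treating each component separately, we can assume that $X$ is connected. Since $f\colon Y\to X$ is a covering map, it is enough to prove that $Y$ is contractible.

For $n>0$ and $k\geq0$, let $B_n^k$ consist of the simplices of $B_n$ with at most $k$ vertices in $S_n$, so that $B_n^0=B_{n-1}$. For $k>0$, the complex $B_n^k$ is obtained from $B_n^{k-1}$ by attaching, for each simplex $\sigma$ of $S_n$ with $k$ vertices, the join $\sigma*K(\sigma)$ along $\partial\sigma*K(\sigma)$. By Proposition~\ref{prop:contractible}, these two joins are contractible, so the first deformation retracts to the second. Hence $B_n^k$ deformation retracts to $B_n^{k-1}$.

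By compactness, any map from a sphere to $B_n$ has its image in some $B_n^k$, and so it is homotopic to a map into $B_{n-1}$. By induction on $n$, it is homotopic to the constant map to $B_0=\{x\}$. Since any map from a sphere to $Y$ has its image in some~$B_n$, the complex $Y$ is contractible.
\end{proof}

\end{document}
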